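\documentclass[12pt,reqno]{article}
\usepackage{fullpage,enumerate,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\P{\mathbb P}
\def\E{\mathbb E}
\def\D{\mathbb D}
\def\Z{\mathbb Z}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\fb{\mathfrak b}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\def\lr{\leftrightarrow}

\title{Double dimers on hyperbolic triangulations\\ via the FKG inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Ray states that the double dimer model on the Temperleyan graph of a reversible, nonamenable, bounded degree triangulation has no bi-infinite path, for a dense set of limiting positions of the removed vertex. We give a short proof which works for every position.

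Moving the removed vertex and applying the FKG inequality bounds the connection probabilities of the height function by harmonic measure. A second application of the same inequality rules out infinite clusters. No tail or correlation estimate for the heights is needed, and neither is the Kasteleyn matrix.
\end{abstract}

\section{Introduction and main results}

Two perfect matchings of an infinite graph differ along disjoint cycles and bi-infinite paths. When the matchings are random and independent, these curves form the double dimer model, which is well studied on planar lattices (see for example \cite{Kenyon}). Ray \cite{Ray} took up the model in hyperbolic geometry, and his main theorem is that bi-infinite paths do not occur. In this article we prove that theorem by a soft percolation argument.

Let $\Gamma=(V,E)$ be an infinite, simple, one ended planar triangulation with dual $\Gamma^\dagger$. Draw the two graphs together, colour their vertices black, and put a white vertex at each crossing of an edge with its dual. The result is the \textbf{Temperleyan graph} $G$. Let $(C_n)$ be simple cycles of $\Gamma^\dagger$ whose interiors increase and exhaust $G$. Let $H_n$ be the part of $G$ on or inside $C_n$, let $\fb_n$ be a black vertex of $C_n$, and let $\mu_n$ be the uniform measure on \textbf{dimer covers} (perfect matchings) of $H_n-\fb_n$. We call any weak limit of such a sequence $(\mu_n)$ a \textbf{Temperleyan limit}. The measures $\mu^x$ of \cite{Ray} are limits of this kind, in which $\Gamma$ is circle packed in the unit disc $\D$ and $\fb_n$ tends to $x\in\partial\D$; see also Remark~\ref{rem:mux}.

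\begin{thm}\label{thm:main}
Let $(\Gamma,\rho)$ be a reversible random rooted graph which is almost surely a one ended, bounded degree, nonamenable triangulation. Almost every realization of $\Gamma$ has the following property. If $M,M'$ are independent samples from any Temperleyan limit, in particular from $\mu^x$ for any $x\in\partial\D$, then almost surely $M\triangle M'$ contains no bi-infinite path.
\end{thm}

This contains \cite[Theorem 1.2]{Ray}, where $x$ is restricted to a dense set of full exit measure, and confirms the expectation expressed there that the restriction is unnecessary. We deduce it from a statement about the difference $\phi^x$ of the height functions of $M$ and $M'$. This is an integer valued function on the faces of $G$, defined in Section~\ref{sec:limit}.

\begin{thm}\label{thm:clusters}
In the setting of Theorem~\ref{thm:main}, for almost every $\Gamma$ and every $x\in\partial\D$, all components of $\{\phi^x\ge1\}$ and of $\{\phi^x\le-1\}$ are almost surely finite.
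\end{thm}

We know of two earlier approaches. The one in \cite{Ray} goes through a doubly exponential tail bound for windings, a branching process comparison for high level sets, and a four point decorrelation estimate.\footnote{We could not follow two steps in the proof of Theorem 4.3 in the June 2024 version of \cite{Ray}. Case 1 takes infinitely many bi-infinite paths to be nested arbitrarily deeply. Case 2 equates a correlation of two height increments with an unsigned count of curves, although the correlation changes sign when one increment is reversed. No result of \cite{Ray} is used below.} Independently, Li \cite[Theorem 1.1(5)]{Li} treats related measures under different hypotheses, using the inverse Kasteleyn matrix, extremality and the decay of the Green function.

\subsection{Outline of the proof}

Call a face positive if the height difference there is at least $1$, and write $f\lr g$ if the faces $f,g$ are joined by a path of positive faces. Let $J$ be a boundary arc around the removed vertex, and $u_J$ its harmonic measure. Move the removed vertex of $M$ to one end of $J$, and that of $M'$ to the other. This raises the height difference and creates a double dimer path between the ends of $J$. A face $f$ lies on the $J$ side of this path with probability exactly $u_J(f)$, and a positive cluster cannot cross the path. The FKG inequality therefore gives
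\begin{equation}\label{eq:key}
u_J(f)\,\P(f\lr g)\le u_J(g).
\end{equation}
Away from $J$, the sum of $u_J$ over a ball of radius $r$ is $O(r)$. It follows that a cluster has room for only boundedly many disjoint infinite paths.

Suppose now that infinite clusters exist. Stationarity then shows that a typical boundary point lies under infinitely many disjoint positive arches, each with both feet on the circle. A cluster which approaches such a point absorbs all these arches, for which it has no room. The points that a cluster approaches need not be typical, but the FKG inequality says that the approach only makes arches more likely.

\paragraph{Sources of the ideas.} The relation between heights and windings is due to Kenyon, Propp and Wilson \cite{KPW}; see also \cite{BLR}. From \cite{Ray} we take the description of the limiting heights by branches of the wired forest in a circle packing, and the idea of choosing $x$ by a random walk. Double dimer paths between boundary monomers, and their left-passage probabilities, are familiar \cite{KW,GR}. Combining rigidity of circle packings with stationarity is a method of \cite{AHNR}, and separating boundary points by infinite paths is standard in hyperbolic percolation \cite{Lalley,BS01}. We were also guided by analogies with the sign clusters of the metric graph free field \cite{Lupu} and with the proof of one-endedness in \cite{LMS}.

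\section{Background}

\subsection{Stationary random graphs}\label{sec:stationary}

Let $(X_n)_{n\ge0}$ and $(X_{-n})_{n\ge0}$ be independent simple random walks from $\rho$. The random rooted graph $(\Gamma,\rho)$ is \textbf{reversible} if $(\Gamma,X_0,X_1)$ and $(\Gamma,X_1,X_0)$ have the same law. In that case the law of $(\Gamma,(X_{n+k})_{n\in\Z})$ does not depend on $k$ \cite[Section 3.2]{AHNR}. This remains true if $\Gamma$ is decorated, independently of the walks, with marks whose law depends only on the unrooted graph. Our marks will be two spanning forests and, if none is given, an orientation of the triangulation chosen by a fair coin.

Reversibility is not used until Section~\ref{sec:dd}. Until then $\Gamma$ is a fixed nonamenable, one ended triangulation with degrees at most $\Delta$, and $\rho$ is a fixed vertex.

\subsection{Circle packing, random walk and spanning forests}

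By nonamenability \cite[Theorem 6.7]{LP}, there is $\theta<1$ such that
\begin{equation}\label{eq:spectral}
\P_z(X_n=v)\le\sqrt\Delta\,\theta^n\qquad(z,v\in V,\ n\ge0).
\end{equation}
We write $\cG(z,v)=\sum_n\P_z(X_n=v)$ for the Green function, and use the following known results.

\begin{enumerate}[(A)]
\item \cite{HS,Schramm} The graph $\Gamma$ has a circle packing with carrier $\D$, unique up to M\"obius maps and reflections. We identify vertices with the hyperbolic centres of their circles and draw edges as hyperbolic geodesics.
\item \cite{BS96} From any starting point, $X_n$ converges almost surely to a point $X_\infty\in\partial\D$, whose law has full support and no atoms.
\item \cite{BLPS,LMS} The wired uniform spanning forest of $\Gamma$ is generated by Wilson's algorithm rooted at infinity and has trivial tail. Almost surely each of its trees has one end.
\end{enumerate}

The discs of the packing have finite total area and the degrees are bounded, so
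\begin{equation}\label{eq:area}
\sum_{zv\in E}|z-v|^2<\infty.
\end{equation}
For $J\subset\partial\D$ put $u_J(v)=\P_v(X_\infty\in J)$. By L\'evy's zero-one law, $u_J(X_n)\to\one_J(X_\infty)$ almost surely.

Each face $f$ of $G$ is a quadrangle with exactly one corner $v(f)$ in $V$. When we speak of the position of $f$, or evaluate a function of vertices at $f$, we mean $v(f)$. Two faces are adjacent if they share an edge, and a \textbf{ray} is an infinite self-avoiding path of faces. Let $B_r$ be the set of faces $f$ with $d_\Gamma(\rho,v(f))\le r$. Every ray has at least $r-O(1)$ faces in $B_r$.

\subsection{Temperleyan graphs, heights and the FKG inequality}\label{sec:finite}

Fix a simple cycle $C$ of $\Gamma^\dagger$ and a black vertex $\fb$ on it, and let $H$ be the part of $G$ on or inside $C$. Identify all vertices of $\Gamma$ outside $C$ to a single vertex $\partial$. A spanning tree $T$ of the resulting graph has a dual tree $T^\dagger$, which spans the part of $\Gamma^\dagger$ in $H$. Direct $T$ towards $\partial$ and $T^\dagger$ towards $\fb$, and match each black vertex to the white vertex on its outgoing edge. This is \textbf{Temperley's bijection} between spanning trees and dimer covers of $H-\fb$ \cite{KPW}.

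The \textbf{branch} $\gamma_v$ is the path of $T$ from $v$ towards $\partial$, stopped at the white vertex $\zeta_v$ where it meets $C$. If $T$ is uniform, then by Wilson's algorithm $\zeta_v$ has the law of the point where a random walk from $v$ first crosses $C$.

Orient each edge of $G$ from black to white, and regard a dimer cover as the sum of its oriented edges. For a sum $\ell$ of oriented loops, let $W(\ell,f)$ be its winding number around $f$. The increment of $W(\ell,\cdot)$ from the right of an edge to its left is the coefficient of that edge in $\ell$. If $M,M'$ are dimer covers of $H-\fb$, then $M-M'$ is a sum of disjoint loops, and the \textbf{height difference} is
\[
\phi=W(M-M',\cdot).
\]
It jumps exactly across the edges of $M\triangle M'$. Objects attached to $M'$ will carry a prime. We need the following form of the height-winding relation of \cite{KPW}.

\begin{lemma}\label{lem:winding}
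Let $\ell_v$ be the loop which follows $\gamma_v$, then $C-\fb$ from $\zeta_v$ to $\zeta'_v$, then $\gamma'_v$ backwards. Then $\phi(f)=W(\ell_{v(f)},f)$ for every face $f$ inside $C$.
\end{lemma}

\begin{proof}
Both sides vanish at a face bordering an edge of $C$ at $\fb$. So it suffices to compare their increments across an edge $e$ of $H$ not on $C$. Let $f_1,f_2$ be the faces to the left and right of $e$, and let $v_i=v(f_i)$.

If $e$ is half of an edge of $\Gamma$, then $v_1=v_2$ is its black end. A branch never returns to its starting point, so $e$ has coefficient $\one_M(e)-\one_{M'}(e)$ in $\ell_{v_1}$, as required.

Otherwise $e$ joins a vertex $p$ of $\Gamma^\dagger$ to the white vertex on $v_1v_2$. Let $\sigma$ follow the edge from $v_2$ to $v_1$, then $\gamma_{v_1}$, then $C-\fb$, then $\gamma_{v_2}$ backwards. We have $\ell_{v_1}-\ell_{v_2}=\sigma-\sigma'$, and none of these loops uses $e$. Hence it is enough to show that
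\begin{equation}\label{eq:sigma}
W(\sigma,f_1)=\one_M(e).
\end{equation}
If $v_1v_2\in T$, both sides vanish. If not, $\sigma$ is after cancellation a simple loop with $f_1$ on its left. Push its part along $C$ slightly outwards. Then $\fb$ is outside $\sigma$, and $\sigma$ crosses $T^\dagger$ only on the edge containing $e$. So $\sigma$ surrounds $p$ and $f_1$ exactly when $T^\dagger$ leaves $p$ through $e$.
\end{proof}

The \textbf{FKG inequality} \cite{FKG} states that increasing events are nonnegatively correlated under the uniform measure on a finite set of functions closed under pointwise maximum and minimum. It applies to dimers in a well-known way (see \cite{Propp}). Fix a cover $M_0$. The functions $W(M-M_0,\cdot)$ are exactly the integer valued functions which vanish on the outer face and have increment in $\{0,1\}-\one_{M_0}(e)$ across each edge $e$. This set is closed under maximum and minimum. So is the set of pairs $(W(M-M_0,\cdot),-W(M'-M_0',\cdot))$, even if $M$ and $M'$ have different removed vertices. In particular, $\phi$ satisfies the FKG inequality when $M,M'$ are independent and uniform.

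The inequality passes to weak limits of the random sets $\{\phi\ge1\}$. This is clear for cylinder events. A general increasing event is approximated in measure from within by closed increasing events, and these are decreasing limits of increasing cylinder events.\footnote{The events about rays used below are built from analytic sets, so they are measurable for the completed measures.}

\section{The height function}

\subsection{Moving the removed vertex}

Let $M,M'$ be independent uniform dimer covers of $H-\fb$. As in the outline, a face is \textbf{positive} if $\phi\ge1$ there, a \textbf{cluster} is a component of the positive faces, and $f\lr g$ means that $f,g$ lie in the same cluster.

\begin{lemma}\label{lem:key}
Let $J$ be an arc of $C$ containing $\fb$, running anticlockwise from a black vertex $b$ to another black vertex $b'$. Let $u(v)$ be the probability that a random walk from $v$ first crosses $C$ in $J$. There is a random set of faces $S$ such that, for all faces $f,g$ inside $C$,
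\begin{enumerate}[(a)]
\item $\P(f\in S)=u(f)$;
\item two adjacent positive faces are either both in $S$ or both outside $S$;
\item $u(f)\,\P(f\lr g)\le u(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the cover of $H-b$ with the same tree $T$ as $M$, and $N'$ the cover of $H-b'$ with the same tree $T'$ as $M'$. They are independent and uniform. Add an edge $j$ from $b$ to $b'$, running outside $C$ alongside $J$. Call the faces to its left and right $o_1$ and $o_0$, so that $o_0$ is the outer face. Then $N-N'+j$ is a sum of vertex-disjoint simple loops. Put $\tilde\phi=W(N-N'+j,\cdot)$.

The difference $N-M$ is the path of $T^\dagger$ from $\fb$ to $b$. Close it up alongside the arc of $J$ from $b$ to $\fb$. Branches do not cross $T^\dagger$, so the resulting anticlockwise loop surrounds $f$ exactly when $\gamma_{v(f)}$ ends on that arc. Treating $M'-N'$ in the same way, we get
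\[
\tilde\phi(f)=\phi(f)+\one\{\zeta_{v(f)}\in(b,\fb)\}+\one\{\zeta'_{v(f)}\in(\fb,b')\}.
\]
Thus $\tilde\phi\ge\phi$. Since $\E\phi(f)=0$ by symmetry, we also have $\E\tilde\phi(f)=u(f)$.

Let $\pi$ be the loop of $N-N'+j$ containing $j$, which is anticlockwise, and let $S$ be the set of faces inside $\pi$. Exchanging $N$ and $N'$ along all the other loops preserves their joint law and reverses those loops. Hence $\E\tilde\phi(f)=\P(f\in S)$, which proves (a).

Because $\pi$ borders the outer face, no other loop surrounds a face touching $\pi$. So $\tilde\phi=1$ on the faces touching $\pi$ from inside, and $\tilde\phi=0$ on those touching it from outside. Therefore no path in $\{\tilde\phi\ge1\}$ crosses $\pi$, which proves (b).

The component $K$ of $o_1$ in $\{\tilde\phi\ge1\}$ is thus contained in $S$, and it contains all faces touching $\pi$ from inside. Consequently $f\in S$ if and only if every path of faces from $f$ to $o_0$ meets $K$. This is an increasing event of $\tilde\phi$. So is the event $A\supset\{f\lr g\}$ that $f,g$ are connected in $\{\tilde\phi\ge1\}$. By the FKG inequality,
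\[
u(f)\,\P(f\lr g)\le\P(f\in S)\,\P(A)\le\P(\{f\in S\}\cap A)\le\P(g\in S)=u(g).\qedhere
\]
\end{proof}

\subsection{The infinite volume limit}\label{sec:limit}

From now on $T,T'$ are independent wired uniform spanning forests of $\Gamma$. By (B) and (C), the unique infinite path $\gamma_v$ from $v$ in $T$ converges to a point $\zeta_v\in\partial\D$, and $\P(\zeta_v\in J)=u_J(v)$. Fix $x\in\partial\D$. Almost surely no branch of either forest ends at $x$, and we define
\[
\phi^x(f)=W(\ell_{v(f)},f),
\]
where $\ell_v$ follows $\gamma_v$, then $\partial\D\setminus\{x\}$ from $\zeta_v$ to $\zeta_v'$, then $\gamma_v'$ backwards.

\begin{prop}\label{prop:limit}
Every sequence $(C_n,\fb_n)$ as in the introduction has a subsequence along which the height differences $\phi_n$ converge in law to $\phi^x$, for some $x\in\partial\D$.

Moreover, for every $x\in\partial\D$, the set $\{\phi^x\ge1\}$ satisfies the FKG inequality. For every closed arc $J\ne\partial\D$ with $x$ in its interior, $\phi^x$ can be coupled with a set $S$ so that (a)--(c) of Lemma~\ref{lem:key} hold with $u=u_J$.
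\end{prop}

\begin{proof}
Let $\psi_n$ map the interior of $C_n$ conformally onto $\D$, with $\psi_n(0)=0$ and $\psi_n'(0)>0$. By Carath\'eodory's theorems \cite[Chapters 1--2]{Pom}, $\psi_n$ extends to a homeomorphism of the closures and tends to the identity locally uniformly. Pass to a subsequence along which $\psi_n(\fb_n)$ has a limit $x$.

Fix finitely many vertices and start independent walks from them. Use these walks in Wilson's algorithm both for $T$ and, stopped on crossing $C_n$, for the finite tree. The walks have distinct limits, so only finitely many vertices are visited by two of them. Hence for large $n$ each walk hits the earlier branches at the same time in both constructions, or in neither. Each finite branch $\gamma_v^n$ therefore agrees with $\gamma_v$ for a number of steps tending to infinity, and stays within $o(1)$ of $\zeta_v$ afterwards.

It follows that $\psi_n(\gamma_v^n)\to\gamma_v$ uniformly, up to parametrization. Only the final part of the branch needs an argument. A final part within distance $\delta$ of $\zeta_v$ is hit with probability $O(\delta)$ by Brownian motion started at $0$ and stopped on $C_n$. A curve of diameter $d$ in $\overline\D$ is hit with probability at least $cd$ by Brownian motion started at $0$ and stopped on $\partial\D$, for an absolute constant $c>0$ \cite{FRW}. By conformal invariance, the image of the final part has diameter $O(\delta)$.

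Do the same for $T'$. Since $\zeta_v,\zeta'_v\ne x$, the images under $\psi_n$ of the loops in Lemma~\ref{lem:winding} converge uniformly to the loops $\ell_v$. Their winding numbers converge too, which proves the first assertion.

The same reasoning shows that $\psi_n$ sends the point where a walk first crosses $C_n$ to a point tending to $X_\infty$. By full support, the images of the white vertices of $C_n$ become dense in $\partial\D$, and hence so do those of the black vertices. Given $x$ and $J$, we may thus choose $\fb_n,b_n,b_n'$ whose images tend to $x$ and to the ends of $J$. The functions $u$ of Lemma~\ref{lem:key} then converge to $u_J$. Take a subsequential limit in law of $(\phi_n,S_n)$. Properties (a) and (b) survive because they are local, (c) because $\{f\lr g\}$ is an open event, and the FKG inequality by Section~\ref{sec:finite}.
\end{proof}

\begin{remark}\label{rem:mux}
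By \eqref{eq:sigma}, the dimer covers themselves converge in this coupling. In the limit each vertex of $\Gamma$ is matched along its branch, and each edge of the dual forest is directed towards $x$. This is the description of $\mu^x$ in \cite[Section 3.1]{Ray}, so every $\mu^x$ is indeed a Temperleyan limit.
\end{remark}

\begin{lemma}\label{lem:germ}
Fix $x,y\in\partial\D$.
\begin{enumerate}[(a)]
\item Almost surely, every $\xi\in\partial\D\setminus\{x,y\}$ has a neighbourhood in which $\phi^x=\phi^y$.
\item An event of $\phi^x$ which is unaffected by changes at finitely many faces has probability $0$ or $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the trees are one ended, only finitely many branches meet a given finite set. So the restrictions of $T,T'$ to the complement of a finite set of edges determine $\phi^x$ up to finitely many changes. A pair of independent tail trivial processes is tail trivial, and (b) follows.

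For an open arc $I$, full support and L\'evy's law give $\sup_v\P(\zeta_v\in I)=1$. Thus the points $\zeta_v$ are almost surely dense. Given $\xi$, take an open arc $I\ni\xi$ avoiding $x$ and $y$. Choose two branches of $T$ ending in $I$ on opposite sides of $\xi$, and join their starting points by a finite path. A branch which starts close to $\xi$ and ends outside $I$ cannot meet these two branches, since it would merge with them. It must therefore meet the finite path, and only finitely many branches do. So $\zeta_v\in I$, and likewise $\zeta'_v\in I$, for all $v$ close enough to $\xi$. For such $v$ the loop $\ell_v$ is the same for $x$ and for $y$.
\end{proof}

\subsection{Clusters are thin}

To use \eqref{eq:key} we need to sum harmonic measure over a ball.

\begin{lemma}\label{lem:sum}
Let $J$ be an arc of $\partial\D$ and $U$ a set of faces at positive Euclidean distance from $J$. There is a finite measure $\lambda$ on $V$ such that for every $a:V\to[0,1]$,
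\[
\limsup_{r\to\infty}\frac1r\sum_{g\in U\cap B_r}u_J(g)\,a(g)\le\E_\lambda\Big[\limsup_{n\to\infty}a(X_n)\Big],
\]
where $\E_\lambda=\sum_z\lambda(z)\E_z$.
\end{lemma}

\begin{proof}
Let $Y=\{v(g):g\in U\}$, and let $Z$ be the set of vertices in a neighbourhood of $J$ at positive distance from $Y$. For $z\in Y$ let $p(z)$ be the probability that the walk from $z$ hits $Z$ before returning to $Y$. We claim that $\sum_{z\in Y}p(z)<\infty$. In a finite connected subgraph, the corresponding sum $\sum\deg(z)p(z)$ is the effective conductance between $Y$ and $Z$. By Dirichlet's principle \cite[Chapter 2]{LP}, it is at most the energy of any function equal to $0$ on $Y$ and $1$ on $Z$. A Lipschitz function of the position has finite energy by \eqref{eq:area}. The claim follows on exhausting $\Gamma$ and applying Fatou's lemma.

A walk converging to a point of $J$ hits $Z$. Decompose it at its last visit to $Y$ before it does so. For $v\in Y$ this gives
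\[
u_J(v)\le\sum_{z\in Y}\cG(v,z)p(z)\le\Delta\sum_{z\in Y}p(z)\cG(z,v).
\]
Balls grow at most exponentially. So by \eqref{eq:spectral} there is an integer $\kappa$ such that
$\sum_{n\ge\kappa r}\P_z(d_\Gamma(\rho,X_n)\le r)\le1$
for all $z$ and all $r\ge1$. Each vertex is a corner of at most $\Delta$ faces, so
\[
\sum_{g\in U\cap B_r}u_J(g)\,a(g)\le\Delta^2\sum_{z\in Y}p(z)\,\E_z\Big[1+\sum_{n<\kappa r}a(X_n)\Big].
\]
Divide by $r$ and apply the reverse Fatou lemma. This proves the result with $\lambda=\kappa\Delta^2p$.
\end{proof}

\begin{prop}\label{prop:thin}
Fix $x,\xi\in\partial\D$, possibly equal. Almost surely, in each cluster of $\phi^x$ the number of pairwise disjoint rays is bounded, and every ray converges to a point of $\partial\D\setminus\{\xi\}$.
\end{prop}

\begin{proof}
Let $\cK$ be the cluster of a face $f$, empty if $f$ is not positive. Take an arc $J$ around $x$ and the corresponding set $S$ from Proposition~\ref{prop:limit}. Since $\P(f\in S)=u_J(f)$ tends to $0$ as $J$ shrinks to $x$, it suffices to argue on the event $\{f\notin S\}$.

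Choose $\eps>0$ so that $\partial\D\setminus J$ is at distance more than $\eps$ from $x$, and let $I$ be an arc around $x$ of diameter $\eps/2$. By (a)--(c) of Lemma~\ref{lem:key},
\[
\P(g\in\cK,\ f\notin S)\le
\begin{cases}
\P(g\notin S)=u_{\partial\D\setminus J}(g)&\text{if }|g-x|\le\eps,\\
u_I(g)/u_I(f)&\text{if }|g-x|>\eps.
\end{cases}
\]
Apply Lemma~\ref{lem:sum} to each of the two regions. We obtain a finite measure $\lambda$ such that for every $a:V\to[0,1]$,
\begin{equation}\label{eq:thin}
\limsup_{r\to\infty}\E\Big[\frac1r\sum_{g\in\cK\cap B_r}a(g);\ f\notin S\Big]\le\E_\lambda\Big[\limsup_{n\to\infty}a(X_n)\Big].
\end{equation}

Take $a=1$. By Fatou's lemma, $\liminf_r|\cK\cap B_r|/r$ is finite almost surely on $\{f\notin S\}$, and it bounds the number of disjoint rays in $\cK$.

Next take $a(v)=\one\{|v-\xi|<\delta\}$. By Fatou's lemma again, the probability that $f\notin S$ and $\cK$ has a ray converging to $\xi$ is at most $\E_\lambda[\one\{|X_\infty-\xi|\le\delta\}]$. This tends to $0$ with $\delta$, since the exit measures have no atoms.

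Finally, $\cG(\rho,v)$ decays exponentially in $d_\Gamma(\rho,v)$ by \eqref{eq:spectral}. So \eqref{eq:thin} with $a=1$ gives $\sum_{g\in\cK}\cG(\rho,g)<\infty$ almost surely on $\{f\notin S\}$. An independent walk from $\rho$ therefore visits $v(g)$ for only finitely many $g\in\cK$. Suppose that a ray in $\cK$ had two accumulation points on $\partial\D$. With positive probability, two independent walks from $\rho$ converge to points of the two different open arcs between them. The ray would then cross the union of the walks infinitely often, a contradiction.
\end{proof}

\section{Double dimers}\label{sec:dd}

\subsection{Arches from stationarity}

An \textbf{arch} is the union of two positive rays which start at the same face and converge to distinct points of $\partial\D$, its feet. A point $\xi\in\partial\D$ is \textbf{shielded} if every neighbourhood of $\xi$ contains an arch with one foot strictly on each side of $\xi$. Such an arch is at positive distance from $\xi$, so there is then a sequence of pairwise disjoint arches of this kind shrinking to $\xi$.

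By Lemma~\ref{lem:germ}, the probability that $\xi$ is shielded in $\phi^x$ is $0$ or $1$, and is the same for all $x\ne\xi$. Let $\Xi$ be the set of $\xi$ for which it is $1$. This set depends only on the circle packing. We now let $(\Gamma,\rho)$ be random, as in Theorem~\ref{thm:main}.

\begin{prop}\label{prop:arches}
The following holds for almost every $\Gamma$. If, for some $x\in\partial\D$, the function $\phi^x$ has an infinite cluster with positive probability, then $u_\Xi\equiv1$.
\end{prop}

\begin{proof}
Let $(X_n)_{n\in\Z}$ be the two-sided walk of Section~\ref{sec:stationary}, independent of $T,T'$ given $\Gamma$, and let $y=\lim_{n\to\infty}X_{-n}$. We first show that almost surely:
\begin{enumerate}[(i)]
\item $u_\Xi\equiv0$ or $u_\Xi\equiv1$;
\item if $\phi^y$ has an arch whose feet separate $X_\infty$ from $y$, then $X_\infty$ is shielded in $\phi^y$.
\end{enumerate}

By (A), $u_\Xi$ does not depend on the choice of packing, so the sequence $u_\Xi(X_n)$ is stationary. It converges to $0$ or $1$, hence $u_\Xi(\rho)\in\{0,1\}$. The maximum principle gives (i).

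For (ii), send $\D$ to the upper half-plane by a M\"obius map taking $X_\infty$ to $0$ and $y$ to $\infty$. By (A), the resulting drawing is unique up to dilation. Let $m\in[0,\infty]$ be the infimum of those $R$ for which $\{|z|\le R\}$ contains an arch of $\phi^y$ with a foot on each side of $0$. The ratio $m/|X_n|$ is invariant under dilation, so its law does not depend on $n$. But $|X_n|\to0$, so the ratio tends to infinity on $\{0<m<\infty\}$. Hence $m\in\{0,\infty\}$ almost surely, which is (ii).

Now fix $\Gamma$ for which (i) and (ii) hold almost surely. Suppose that $\phi^x$ has a positive ray with positive probability, and condition on $y$. By Proposition~\ref{prop:thin} the ray converges to a point other than $x$ and $y$. By Lemma~\ref{lem:germ} it is eventually positive for $\phi^y$. So there is a face $f$ from which $\phi^y$ has a positive ray with positive probability.

No fixed point is the limit of such a ray with positive probability, again by Proposition~\ref{prop:thin}. Hence there are two disjoint closed arcs avoiding $y$, each of which contains the limit of a positive ray from $f$ with positive probability. By the FKG inequality both do so simultaneously with positive probability, and then we have an arch. Independently, $X_\infty$ falls with positive probability in the gap between the two arcs which does not contain $y$. By (ii), $X_\infty$ is shielded with positive probability. Thus $u_\Xi(\rho)>0$, and (i) completes the proof.
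\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:clusters}}

\begin{proof}[Proof of Theorem~\ref{thm:clusters}]
Fix $\Gamma$ as in Proposition~\ref{prop:arches}, and fix $x$. Exchanging $T$ and $T'$ changes the sign of $\phi^x$, so it suffices to consider positive faces. Suppose that an infinite cluster exists with positive probability. By Proposition~\ref{prop:thin} we can choose a face $f$, a number $\eps>0$ and an integer $k$ such that, with $U=\{g:|g-x|>\eps\}$, the event
\[
A=\{\text{the cluster of $f$ contains a ray in $U$, but does not contain $k$ disjoint rays}\}
\]
has positive probability.

Let $D_g$ be the decreasing event that there do not exist $k$ disjoint arches, each meeting every path of faces from $f$ to $g$. If $f\lr g$, all such arches belong to the cluster of $f$. Hence $A\cap\{f\lr g\}\subset D_g$. Put $a(v)=\max\{\P(D_g):v(g)=v\}$, and let $J$ be an arc around $x$ of diameter $\eps/2$. The FKG inequality and \eqref{eq:key} give
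\[
\P(A\cap\{f\lr g\})\le\P(f\lr g)\,\P(D_g)\le\frac{u_J(g)\,a(g)}{u_J(f)}.
\]

If $\xi\in\Xi\setminus\{x\}$, then almost surely $D_g$ fails for all $g$ close enough to $\xi$. Thus $a(v)\to0$ as $v\to\xi$. Since $u_\Xi\equiv1$, we have $a(X_n)\to0$ almost surely from every starting point. On $A$, the cluster of $f$ has at least $r-O(1)$ faces in $U\cap B_r$. By Fatou's lemma and Lemma~\ref{lem:sum},
\[
\P(A)\le\liminf_{r\to\infty}\frac1r\sum_{g\in U\cap B_r}\P(A\cap\{f\lr g\})\le\frac{1}{u_J(f)}\,\E_\lambda\Big[\limsup_{n\to\infty}a(X_n)\Big]=0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:limit} there is $x\in\partial\D$ such that $M\triangle M'$ has the law of the set of edges across which $\phi^x$ jumps. Every vertex meets zero or two of these edges. So the faces touching a bi-infinite path from one side form an infinite connected set on which $\phi^x$ is constant. The constants on the two sides differ, so one of them is nonzero. By Theorem~\ref{thm:clusters} this has probability zero.
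\end{proof}

\section{Extensions and open questions}

Reversibility was used only to produce arches in Proposition~\ref{prop:arches}. In particular, the bound \eqref{eq:key} and Proposition~\ref{prop:thin} hold on every nonamenable, one ended triangulation of bounded degree. An infinite cluster on such a graph would have boundedly many disjoint rays, and our argument does not exclude this.

\begin{question}
Does Theorem~\ref{thm:clusters} hold for every nonamenable, one ended triangulation of bounded degree?
\end{question}

A positive answer would be a step towards the conjecture in \cite[Section 5]{Ray}, which concerns all triangulations that can be circle packed in the disc.

\end{document}
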